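\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fg}{\mathfrak g}
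\newcommand{\bt}{\bm t}
\newcommand{\bbr}{\bm r}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wt}{\widetilde}
\newcommand{\brr}[1]{\left\langle\!\left\langle#1\right\rangle\!\right\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A mirror theorem for GLSMs on the full state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $I$-functions of a gauged linear sigma model $(V,G,\theta,w)$, for any reductive group $G$ and with broad insertions allowed. They are exactly the values of an explicit hypergeometric operator on the equivariant relative cohomology of the fixed subspaces of $V$. We also compute the kernel of this operator, which is a system of relations of GKZ type that does not depend on $\theta$. This gives a formula for every genus zero invariant with two heavy marked points and any number of light ones. It extends a theorem of Shoemaker, who constructed $I$-functions of compact type and computed one for a class of abelian models.
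\end{abstract}

\maketitle

\section{Introduction}

A \emph{gauged linear sigma model} (GLSM) $(V,G,\theta,w)$ is built from a graded representation $V$ of a reductive group $G$, a stability condition $\theta$, and a homogeneous invariant polynomial $w$. It determines a smooth Deligne--Mumford stack $Y=[V\sslash_\theta G]$ with a function $w$. Curve counting theories for GLSMs were constructed in \cite{FJR,CFGKS,FK}. In topological form, their state space is
\[\cH(Y,w)=H^*(IY,w^{+\infty}),\qquad w^{+\infty}=\{\re w>M\},\quad M\gg0,\]
where $IY$ is the inertia stack. Classes in the kernel of $\phi^w\colon\cH(Y,w)\to H^*_{CR}(Y)$ are called \emph{broad}. For the GLSM of a projective hypersurface they include the primitive cohomology.

Shoemaker \cite{Sho} gave a formulation of the mirror theorem that makes sense for every GLSM. The $0^+$-stable genus zero invariants with two heavy points, and any number of light points with insertion $\bt$, form an operator $S(q,\bt,z)$. An \emph{$I$-function} is a series $S(q,\bt,z)P$ in which $P$ has no negative powers of $z$. The problem is to find enough explicit $I$-functions to recover $S$.

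Shoemaker proved that a derivative $z\partial_\rho\II^Y$ of the big $I$-function of $Y$ gives a GLSM $I$-function, provided that it lies in cohomology of compact type \cite[Theorem 1.3]{Sho}. He deduced a formula for one $I$-function when $G$ is a torus and $\CC[V]^\Gamma=\CC$, where $\Gamma$ is generated by $G$ and the grading torus \cite[Theorem 1.4]{Sho}. These results concern the compact type part of the state space, modulo broad classes. They depend on a splitting $\sigma^w$ of $\phi^w$, whose existence is assumed when $G$ is not a torus.

In this paper we remove these restrictions and prove a converse: our formula produces every $I$-function.

\subsection{Invariants with broad insertions}
In genus zero with two heavy points, Landau--Ginzburg quasimaps are the same as quasimaps to $Y$ \cite[Proposition 4.4]{Sho}. The potential is constant along a quasimap. The virtual class is therefore a correspondence that preserves $w$, and it acts on all of $\cH(Y,w)$. We use this action to define $S$. Correspondences of this kind also describe quantum multiplication on the critical cohomology of quiver varieties in the work of Cao--Okounkov--Zhou--Zhou \cite{COZZ}.

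For insertions of compact type our invariants are those of \cite{Sho} (Proposition~\ref{p:ct}). In a geometric phase they agree, up to sign and for all insertions, with the quasimap invariants of the critical locus (Proposition~\ref{p:geom}).

\subsection{The mirror theorem}
For $g\in G$ of finite order, let $G^g$ be its centralizer. Put
\[\cM(Y,w)=\bigoplus_{(g)}H^*_{G^g}(V^g,w^{+\infty}),\]
with one summand for each conjugacy class. This space does not depend on $\theta$. Restriction to the semistable locus gives a map $\kappa\colon\cM(Y,w)\to\cH(Y,w)$. For $\alpha$ in the summand of $g$, define
\begin{equation}\label{e:I}
\II(\alpha)=\sum_\lambda q^{d_\lambda}\,\iota_{\lambda*}\left(\frac{C_{g,\lambda}(V)}{C_{g,\lambda}(\fg)}\;\sh_\lambda\big(e^{\bt/z}\alpha\big)\right).
\end{equation}
The sum is over conjugacy classes of rational cocharacters of $G^g$. The factors $C_{g,\lambda}$ are the hypergeometric products \eqref{e:C} over the weights of $V$ and of the Lie algebra $\fg$. The operator $\sh_\lambda$ restricts a class to the fixed space of $\lambda$ and shifts the equivariant parameters by $\lambda z$. Finally, $\iota_{\lambda*}$ is the Gysin map from the attracting space of $\lambda$ to $IY$. Below, $\{q,t\}$ denotes the Novikov completion of Section~\ref{ss:series}.

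\begin{theorem}[Theorems~\ref{t:main} and~\ref{t:ker}]\label{t:intro}
For every GLSM there is an exact sequence
\[0\longrightarrow\cR\longrightarrow\cM(Y,w)[z]\{q,t\}\xrightarrow{\ \II\ }S(q,\bt,z)\big(\cH(Y,w)[z]\{q,t\}\big)\longrightarrow0.\]
Thus a series is an $I$-function if and only if it equals $\II(\alpha)$ for some $\alpha$. The submodule $\cR$ is the closed span of the explicit relations \eqref{e:rel}, which do not depend on $\theta$.
\end{theorem}

In particular the $I$-functions determine the invariants.

\begin{theorem}[Proposition~\ref{p:kirwan} and Corollary~\ref{c:S}]
The map $\kappa$ has a right inverse $\sigma$. Put $\Delta=\II\circ\sigma-1$, and let $[\ ]_-$ denote the part with negative powers of $z$. Then, on the whole state space,
\[S^{-1}=1-[\Delta]_-+\big[[\Delta]_-\Delta\big]_--\Big[\big[[\Delta]_-\Delta\big]_-\Delta\Big]_-+\cdots.\]
\end{theorem}

The series computed in \cite{Sho} corresponds to a single input. Let $V_0\subset V$ be the part of degree zero.

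\begin{theorem}[Corollary~\ref{c:U}]
Every GLSM has a distinguished $I$-function $\II([V_0])$. It is an explicit hypergeometric combination of classes of smooth substacks, and it involves no splitting. When $G$ is a torus, its image under $\phi^w$ is the series of \cite[Theorem 1.4]{Sho}, whether or not $\CC[V]^\Gamma=\CC$.
\end{theorem}

The proof uses localization on a graph space, as in the work of Ciocan-Fontanine--Kim and Cheong \cite{CK,CCK}. Inserting an equivariant class at a point where the quasimap may be unstable is the construction of a vertex with descendants \cite{Oko}. We make two changes to it. The inserted class is a relative class, and the point carries an orbifold structure. The first change reaches the broad classes, and the second reaches all twisted sectors.

For ordinary cohomology and $\alpha=1$, formula \eqref{e:I} is the quasimap $I$-function of \cite{CK,CCK} and, for nonabelian groups, of Webb \cite{Web}. It has the shape of Iritani's discrete Fourier transform \cite{Iri}. For abelian GLSMs, Aleshkin--Liu \cite{AL} define and compute a single $I$-function with values in the state space, using virtual factorizations on loop spaces. Our relations are built from Hall induction \cite{KS}. They are analogues of the better behaved GKZ equations of Borisov--Horja \cite{BH} and of the quantum Stanley--Reisner relations of \cite{GW}. The idea of assembling a gauged theory over the conjugacy classes of $G$ appears in \cite{Tel}.

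Two limits of the result should be stated. As in \cite{Sho}, the light insertions come from $H^*([V/G])$, so we do not compute invariants with three or more broad insertions. Also, we do not compare our broad invariants with those that Favero--Kim \cite{FK} define by matrix factorizations.

\subsection{Plan of paper}
Section~\ref{s:setup} introduces the state spaces and computes the image and kernel of $\kappa$. Section~\ref{s:two} defines the invariants. Section~\ref{s:graph} constructs the graph space and describes its fixed loci. The main theorems are proved in Section~\ref{s:gen}. Section~\ref{s:ex} contains the comparisons with earlier theories and two examples.

\section{GLSMs and their state spaces}\label{s:setup}
This section fixes notation and collects the topological facts we need.

\subsection{Setup}
We use the definition of a GLSM in \cite[Definition 2.1]{Sho}. Thus $V=\bigoplus_{j\ge0}V_j$ is graded, and $G\subset GL(V)$ is a reductive group, possibly disconnected, that preserves the grading. The $\theta$-semistable locus $V^{ss}$ equals the stable locus. The polynomial $w$ is invariant and homogeneous of positive degree, with proper critical locus in $Y=[V^{ss}/G]$. We rescale $\theta$ so that it is a character. The stack $Y$ is proper over
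\[A=\Spec\CC[V]^G,\]
and $w$ is pulled back from $A$.

A rational cocharacter $\lambda$ of $G$ defines an element $e^{2\pi i\lambda}\in G$ of finite order, and a degree $d_\lambda=\langle-,\lambda\rangle\in\Hom(\widehat G,\QQ)$. Suppose that $g$ has finite order and commutes with $\lambda$. For a representation $E$ we write $E^g$ for the fixed space. We write $E^{g,\lambda}$, $E^{g,\lambda\ge0}$, and so on, for the parts of $E^g$ on which $\lambda$ has weight zero, nonnegative weights, and so on. The same superscripts on $G$ denote its intersection with the corresponding subspace of $\End V$. So $G^{g,\lambda\geq0}$ is a parabolic subgroup of $G^g$ with Levi factor $G^{g,\lambda}$. Projection to weight zero, written $v\mapsto v_0$ and $p\mapsto p_0$, gives a smooth morphism
\begin{equation}\label{e:lim}
[V^{g,\lambda\ge0}/G^{g,\lambda\ge0}]\longrightarrow[V^{g,\lambda}/G^{g,\lambda}].
\end{equation}
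It is a morphism over $A$, because $v_0$ lies in the closure of the orbit of $v$.

\begin{lemma}\label{l:finite}
Let $T\subset G$ be a torus and $N$ a positive integer. Consider the rational cocharacters $\lambda$ of $T$ such that $N\lambda$ is integral and $V^{\lambda\ge0}$ meets $V^{ss}$. They satisfy $\langle\theta,\lambda\rangle>0$ unless $\lambda=0$, and only finitely many have $\langle\theta,\lambda\rangle$ below a given bound.
\end{lemma}
\begin{proof}
For a stable vector $v$, the condition $v\in V^{\lambda\ge0}$ defines a rational polyhedral cone. By the Hilbert--Mumford criterion, $\theta$ is positive on this cone away from the origin. Only finitely many cones occur.
\end{proof}

\subsection{Cohomology with supports}
All coefficients are complex, and $H_*$ denotes Borel--Moore homology. Let $K\subset A$ be a closed semialgebraic subset. For a stack $X$ over $A$, let $X_K$ be the preimage of $K$ and put
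\[H_K(X)=H^*(X,X\setminus X_K).\]

\begin{definition}
Let $\fY_g=[V^g/G^g]$, and let $Y_g=[(V^g\cap V^{ss})/G^g]$. Summing over conjugacy classes of elements of finite order, put
\[\cM_K=\bigoplus_{(g)}H_K(\fY_g),\qquad\cH_K=\bigoplus_{(g)}H_K(Y_g)=H_K(IY).\]
Let $\kappa\colon\cM_K\to\cH_K$ be the restriction map.
\end{definition}

The space $\cH_K$ has finite dimension. For $K_w=\{\re w\le M\}$ we get $\cM(Y,w)$ and $\cH(Y,w)$. For $K=A$ we get $\cH_A=H^*_{CR}(Y)$. An inclusion $K\subset K'$ induces maps $H_K\to H_{K'}$, of which $\phi^w$ is an example. All constructions below commute with these maps. Through Section~\ref{ss:rel}, the proofs use only $(V,G,\theta)$ and $K$.

For a separated Deligne--Mumford stack $X$ there is a cap product $H_K(X)\otimes H_*(X)\to H_*(X_K)$. If $X$ is smooth, capping with $[X]$ gives an isomorphism $H_K(X)\cong H_*(X_K)$; see \cite[Section 19.1]{Ful}. This defines Gysin maps on $H_K$ for proper morphisms of smooth stacks over $A$. They satisfy the projection formula, smooth base change, and the self-intersection formula. As usual, these facts extend to equivariant cohomology by finite-dimensional approximation.

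Let $\bar IY$ be the rigidified inertia stack, and let $\bbr$ be the function on it given by the order of $g$. It has the same coarse space as $IY$, and $[\bar IY]=\bbr[IY]$ in the homology of that space. Let $f\colon X\to\bar IY$ be proper, let $c\in A_*(X)_\QQ$, and let $\beta\in H_K(X)$. We always regard $f_*(\beta\cap c)$ as an element of $\cH_K$, using duality with respect to $[IY]$.

\begin{lemma}\label{l:comp}
Let $f_j\colon X_j\to\bar IY$, $j=1,2$, be morphisms from separated Deligne--Mumford stacks, with $f_1$ proper. Let $c_j\in A_*(X_j)_\QQ$ and $\beta\in H_K(X_1)$. Let $pr_j$ be the projections from $X_1\times_{\bar IY}X_2$, and let $\delta$ be the diagonal of $\bar IY$. Then
\[pr_{2*}\big(pr_1^*\beta\cap\bbr\,\delta^!(c_1\times c_2)\big)=f_2^*f_{1*}(\beta\cap c_1)\cap c_2.\]
\end{lemma}
\begin{proof}
Since $\bar IY$ is smooth, $c_1$ defines a bivariant class for $f_1$, that is, a morphism of complexes $Rf_{1*}\CC\to\CC[l]$. The map $f_{1*}(-\cap c_1)$ is $\bbr$ times the map induced on cohomology with supports in $K$. By proper base change, this morphism pulls back to a morphism $Rpr_{2*}\CC\to\CC[l]$ on $X_2$. Its bivariant product with $c_2$ is $\delta^!(c_1\times c_2)$ \cite[Section 19.2]{Ful}. The formula now holds because $f_2^*$, on cohomology with supports, is natural in the complex of coefficients.
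\end{proof}

\subsection{Shift, induction, and the Kirwan map}
Let $\lambda$ be a rational cocharacter of $G^g$, and choose $n>0$ with $n\lambda$ integral. Let $\TT=\CC^*$, and let $z\in H^2(B\TT)$ be the first Chern class of the character of weight $n$. Pullback along the inclusion $V^{g,\lambda}\subset V^g$ and the homomorphism $G^{g,\lambda}\times\TT\to G^g$, $(p,s)\mapsto p\,s^{n\lambda}$, defines
\[\sh_\lambda\colon H_K(\fY_g)\longrightarrow H_K([V^{g,\lambda}/G^{g,\lambda}])[z].\]
This map is independent of $n$, and we extend it linearly in $z$. It replaces a Chern root $\rho$ by $\rho+\langle\rho,\lambda\rangle z$. If $V^{g,\lambda}=V^g$ and $G^{g,\lambda}=G^g$, it is an automorphism of $H_K(\fY_g)[z]$ with inverse $\sh_{-\lambda}$.

For a rational cocharacter $\mu$ of $G^g$, define
\[\Ind_\mu\colon H_K([V^{g,\mu}/G^{g,\mu}])\longrightarrow H_K([V^{g,\mu\le0}/G^{g,\mu\le0}])\longrightarrow H_K(\fY_g).\]
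The first map is pullback along \eqref{e:lim} for $-\mu$, and the second is a Gysin map. The composite depends only on the ray through $\mu$.

The next statement is Kirwan's theorem \cite{Kir} with supports, and we follow her argument. A categorical version is in \cite{HL}.

\begin{proposition}\label{p:kirwan}
The map $\kappa\colon H_K(\fY_g)\to H_K(Y_g)$ is surjective. Its kernel is the sum of the images of the maps $\Ind_\mu$ with $\langle\theta,\mu\rangle>0$.
\end{proposition}
\begin{proof}
By Luna's theorem \cite{Lun}, $X^g\sslash G^g\to X\sslash G$ is finite for affine $X$. Taking $X=V\times\CC_{-m\theta}$ with $g^m=1$ shows that $V^g\cap V^{ss}$ is the semistable locus of $V^g$ for $G^g$. Pullback and pushforward along the finite \'etale cover $[V^g/(G^g)^\circ]\to\fY_g$ reduce us to a connected group. We prove the statement for every connected reductive $H\subset G$, every $H$-stable subspace $U\subset V$, and every rational character $\chi$ of $H$. Strictly semistable points are allowed.

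We use the Kempf--Hesselink stratification \cite{Kir,Hos}. It gives invariant open sets $U^{ss}=U_0\subset\dots\subset U_l=U$ and cocharacters $\mu_j$ with $\langle\chi,\mu_j\rangle>0$, which have the following properties. The preimage of $U_j$ in $H\times_{H^{\mu_j\le0}}U^{\mu_j\le0}$ maps isomorphically onto $S_j=U_j\setminus U_{j-1}$. This preimage is defined by the condition $v_0\in Z_j$, where $Z_j$ is the semistable locus of $U^{\mu_j}$ for a certain rational character of $H^{\mu_j}$. Along $Z_j$, the weights of $\mu_j$ on the normal bundle of $S_j$ are positive.

The map $[S_j/H]\to[Z_j/H^{\mu_j}]$ has contractible fibers and is a morphism over $A$. Hence it induces an isomorphism on $H_K$. Let $e$ be the Euler class of the normal bundle. Then $\sh_{\mu_j}e$ is a polynomial in $z$ whose leading coefficient is a nonzero constant. So $e\beta=0$ implies $\sh_{\mu_j}\beta=0$, and setting $z=0$ gives $\beta=0$. By the self-intersection formula, the Gysin sequence breaks into short exact sequences
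\[0\to H_K([S_j/H])\to H_K([U_j/H])\to H_K([U_{j-1}/H])\to0.\]
This proves surjectivity.

Now apply surjectivity to $Z_j\subset U^{\mu_j}$. It shows that every class in the image of $H_K([S_j/H])$ is the restriction to $U_j$ of some $\Ind_{\mu_j}\beta$. A class that vanishes on $U_{j-1}$ can therefore be corrected by such a term so that it vanishes on $U_j$. Induction on $j$ shows that these terms span the kernel. Conversely, $U^{\mu\le0}$ is unstable when $\langle\chi,\mu\rangle>0$.
\end{proof}

\section{Two-pointed invariants on the full state space}\label{s:two}
In this section we define the operator $S$ and find its inverse.

\subsection{Quasimaps and series}\label{ss:series}
Let $Q_{k,d}=Q_{0,2|k}(Y,d)$ be the stack of $0^+$-stable quasimaps of genus zero and degree $d$, with two heavy and $k$ light points \cite{CK,CCK}. A light point is a quasimap of degree one to $\PP^0=[\CC\sslash\CC^*]$. The source curves are chains with a heavy point at each end. We do not trivialize the marked gerbes, which absorbs the correction factor in \cite[Definition 3.8]{Sho}.

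The stack $Q_{k,d}$ is Deligne--Mumford and proper over $A$, and it has a virtual class \cite[Theorem 2.7]{CCK}. The evaluation maps $ev_1,ev_2\colon Q_{k,d}\to\bar IY$ are proper morphisms over $A$. A tilde denotes composition with the involution $g\mapsto g^{-1}$. At the light points there are evaluation maps $\hat{ev}_j$ to $[V/G]$. We write $\psi_1,\psi_2$ for the cotangent classes of the coarse curve. By \cite[Proposition 4.4]{Sho}, $Q_{k,d}$ with its virtual class is also the moduli stack of LG quasimaps.

\begin{lemma}\label{l:bounded}
Consider representable maps to $[V/G]$ that are generically semistable, from $\PP^1$ with orbifold points at $0$ and $\infty$ of orders dividing $N$. Those with $d(\theta)$ below a given bound form a bounded family. Moreover $d(\theta)>0$ unless $d=0$.
\end{lemma}
\begin{proof}
Pull back along the cyclic cover of degree $N$ by $\PP^1$. By Grothendieck's theorem the $G$-bundle becomes induced from a cocharacter $N\lambda$. Then $d=d_\lambda$, and the section takes values in $V^{\lambda\ge0}$. Lemma~\ref{l:finite} leaves finitely many bundles. The original map is determined by its pullback and a $\bm\mu_N$-equivariant structure, and these are data of finite type.
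\end{proof}

Let $t$ be a finite set of variables. The \emph{order} of a monomial $q^dt^{\bm n}$, with $d\in\Hom(\widehat G,\QQ)$, is $d(\theta)+|\bm n|$. For a vector space $H$, let $H\{q,t\}$ be the space of series with coefficients in $H$ that have finitely many terms below each order. It is complete for the filtration by order. A \emph{power series} is one in which every exponent satisfies $d=0$ or $d(\theta)>0$. We fix a series $\bt\in H^*([V/G])[[t]]$ without constant term.

\subsection{The $S$-operator}
\begin{definition}\label{d:S}
For a series $f$ in $\psi_1,\psi_2$ and a class $\gamma\in\cH_K$, put
\[\brr{f}(\gamma)=\sum_{(k,d)\neq(0,0)}\frac{q^d}{k!}\,\wt{ev}_{1*}\Big(f\cup ev_2^*\gamma\cup\prod_{j=1}^k\hat{ev}_j^*\bt\cap[Q_{k,d}]^\vir\Big).\]
Define operators on $\cH_K[z,z^{-1}]\{q,t\}$ by
\[S(z)=1+\brr{\frac1{z-\psi_1}},\qquad L(z)=1+\brr{\frac1{-z-\psi_2}}.\]
An \emph{$I$-function} is an element of $S(z)\big(\cH_K[z]\{q,t\}\big)$. For $K=K_w$ we call it a \emph{GLSM $I$-function}.
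\end{definition}

The sums converge by Lemma~\ref{l:bounded}, and $S-1$ and $L-1$ have positive order. We add a subscript $K$ when needed. Thus $S_A$ is the quasimap operator $S^Y$.

\begin{remark}
The trivialization of $\omega_{\log}$ on a chain has opposite residues at the two ends. So one of the LG evaluation maps differs from $ev_j$ by an element of the grading torus that takes $w$ to $-w$. The same element occurs in the involution that defines the pairing on $\cH(Y,w)$. This is why it is absent from Definition~\ref{d:S}.
\end{remark}

\begin{proposition}\label{p:unitary}
We have
\[(z_1+z_2)\brr{\frac1{(z_1-\psi_1)(z_2-\psi_2)}}=S(z_1)L(-z_2)-1.\]
In particular $L(z)=S(z)^{-1}$.
\end{proposition}
\begin{proof}
On the stack of two-pointed chains, the product of the cotangent lines at the two markings has a canonical section. It equals $dx\otimes d(1/x)$ on an irreducible curve, and it vanishes simply along each branch of the boundary. The splitting property of the virtual class \cite[Section 5.3]{AGV}, \cite{CCK} gives
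\[(\psi_1+\psi_2)\cap[Q_{k,d}]^\vir=\sum gl_*\Big(\bbr\,\delta^!\big([Q_{k_1,d_1}]^\vir\times[Q_{k_2,d_2}]^\vir\big)\Big).\]
Here $gl$ is the gluing map, and the sum is over all ways to divide the degree and the light points between two nontrivial chains. Write
\[z_1+z_2=(z_1-\psi_1)+(z_2-\psi_2)+(\psi_1+\psi_2).\]
The first two terms contribute $L(-z_2)-1$ and $S(z_1)-1$. By Lemma~\ref{l:comp}, the third contributes $(S(z_1)-1)(L(-z_2)-1)$. For the last claim set $z_2=-z_1$.
\end{proof}

\section{Adding a light orbifold point}\label{s:graph}
In this section we construct a graph space that has an evaluation map to $\fY_g$. Fix $g\in G$ of order $r$. Let $N$ be a common multiple of $r$ and of the orders of the stabilizers in $V^{ss}$.

\subsection{The graph space}
\begin{definition}
Let $\cG_d$ be the stack of the following data:
\begin{enumerate}
\item a twisted curve $\cC=\cC_0\cup\dots\cup\cC_l$, $l\geq 0$, whose coarse curve is a chain of rational curves, with markings $p_0\in\cC_0$ and $p_\infty\in\cC_l$;
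\item a map $\varphi\colon\cC\to\PP^1$ that is an isomorphism on the coarse curve of $\cC_0$, sends $p_0$ to $0$, and sends $p_\infty,\cC_1,\dots,\cC_l$ to $\infty$;
\item a representable map $u\colon\cC\to[V/G]$ of degree $d$, whose monodromy at $p_0$ is conjugate to $g$.
\end{enumerate}
We require the base locus of $u$ to be finite and to avoid the nodes and $p_\infty$. It may contain $p_0$. We also require $u$ to have positive $\theta$-degree on each of $\cC_1,\dots,\cC_l$.

Let $\cG_{k,d}$ be the same stack for the target $Y\times(\PP^0)^k$, the degree $(d,1^k)$, and the monodromy $(g,1)$.
\end{definition}

As in \cite{CCK}, $\cG_d$ is open in a space of sections over a smooth Artin stack of curves with $G$-bundles. So it is algebraic, and it has the usual relative obstruction theory. The composite $\cC\to[V/G]\to A$ is constant, which gives a map $\cG_d\to A$. Properness needs an argument, because base points may meet an orbifold point.

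\begin{proposition}\label{p:proper}
The stack $\cG_{k,d}$ is Deligne--Mumford and proper over $A$.
\end{proposition}
\begin{proof}
We may take $k=0$. The stack has finite type by Lemma~\ref{l:bounded}. Its stabilizers are affine, so they are finite once it is separated. It remains to check the valuative criterion over a discrete valuation ring $R$ with uniformizer $\varpi$, allowing extensions of $R$. If the generic curve is reducible, cut it at the first node. The tail is a point of some $Q_{0,d'}$, which is proper over $A$, and the two parts are glued over the separated stack $\bar IY$. So we may assume that the generic curve is irreducible.

We use the following fact. On a regular Deligne--Mumford stack of dimension two, maps to $[V/G]$, and isomorphisms between them, extend uniquely across finitely many closed points. Indeed $[V/G]=[W/GL(V)]$ with $W=GL(V)\times_GV$ affine, and the corresponding statement holds for vector bundles and for sections of affine morphisms.

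Choose $m$ divisible by $N$, and semi-invariants $s_0,\dots,s_\ell$ of weight $m\theta$ whose common zero locus is the unstable locus. They define a map $[V/G]\to[\CC^{\ell+1}/\CC^*]$. Its composite with $u$ descends to the coarse curve, and has the same base locus as $u$. We obtain a point of the $0^+$-stable graph space $QG_{0,1}(\PP^\ell,md(\theta))$ whose marking lies over $\infty$. That graph space is proper \cite[Section 7.2]{CKM}. Hence the coarse curve and its quasimap to $\PP^\ell$ have a unique extension $C$ over $R$. Any extension of the original data must have coarse curve $C$.

At each generic point of the special fiber of $C$, the element $\varpi$ is a uniformizer. Since $Y\to A$ is proper, $u$ extends over a root stack at each such point \cite[Theorem 3.1]{BV}. After adjoining a root of $\varpi$, it therefore extends over the point itself as a map to $Y$. This extension is unique because $Y$ is separated.

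Let $\cC'$ be the twisted curve over $C$ that has the given orders at $p_0$ and $p_\infty$, and has the chart $[\{x'y'=\varpi\}/\bm\mu_e]$ at each node $xy=\varpi^e$. It is regular, so $u$ extends uniquely to $\cC'$. The induced quasimap to $\PP^\ell$ agrees with the one on $C$ away from finitely many points, and hence everywhere. The conditions on base points and degrees follow.

Near the nodes $u$ maps to $Y$, and we make it representable by passing to the relative coarse space. At the markings the monodromy is locally constant, so $u$ is already representable there. This gives an extension over $R$. Any other extension pulls back to the same map on $\cC'$, and is recovered from it in the same way.
\end{proof}

Let $x$ be the coordinate on $\Aff^1=\PP^1\setminus\infty$. The open set $\varphi^{-1}(\Aff^1)$ is canonically $[\Aff^1/\bm\mu_r]$, with coordinate $y$ satisfying $y^r=x$. Choose a multiple $n$ of $N$. Let $s\in\TT$ act by $y\mapsto s^{n/r}y$, and so by $x\mapsto s^nx$. This gives an action on $\cG_{k,d}$ over $A$, and $z$ is the weight of $T_0\PP^1$. Restriction of $u$ to $y=0$ defines a morphism over $A$,
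\[ev_0\colon[\cG_{k,d}/\TT]\longrightarrow\fY_g.\]
There is also a proper invariant map $ev_\infty\colon\cG_{k,d}\to\bar IY$.

A light point is a section of the coarse universal curve, and it may pass through $p_0$. The twisted and coarse universal curves have the same complex cohomology. We may therefore pull $u^*\bt$ back along the $j$th light point, and we call the resulting equivariant class $\hat{ev}_j^*\bt$.

\subsection{The fixed loci}
Let $\lambda$ be a rational cocharacter of $G^g$, and put $h=ge^{-2\pi i\lambda}$. Then $V^{h,\lambda}=V^{g,\lambda}$ and $G^{h,\lambda}=G^{g,\lambda}$. Define
\[F_{g,\lambda}=[(V^{h,\lambda\ge0}\cap V^{ss})/G^{h,\lambda\ge0}].\]
This smooth stack is closed in a flag bundle over $Y_h$, so the map $\iota_\lambda\colon F_{g,\lambda}\to Y_h$ is proper. If $F_{g,\lambda}$ is nonempty, then $h^N=1$ and $N\lambda$ is integral. We pull back classes from $[V^{g,\lambda}/G^{g,\lambda}]$ to $F_{g,\lambda}$ along \eqref{e:lim}, without changing their names.

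A representation $E$ of $G$ splits into $G^{g,\lambda}$-modules $E_{a,b}$, on which $\lambda$ has weight $a$ and $g$ acts by $e^{2\pi ib}$. Here $b$ is taken modulo $\ZZ$. Let $\rho$ run over the Chern roots of $E_{a,b}$, let $m$ run over $b+\ZZ$, and put
\begin{equation}\label{e:C}
C_{g,\lambda}(E)=\prod_{a,b}\prod_\rho\frac{\prod_{a<m<0}\big(\rho+(a-m)z\big)}{\prod_{0\le m<a}\big(\rho+(a-m)z\big)}.
\end{equation}
This is an invertible element of $H^*(F_{g,\lambda})[z,z^{-1}]$.

\begin{proposition}\label{p:fixed}
The part of the fixed locus of $\cG_d$ where the curve is irreducible is the disjoint union of the stacks $F_{g,\lambda}$, over the $G^g$-conjugacy classes of $\lambda$ with $d_\lambda=d$. On $F_{g,\lambda}$ the virtual class is the fundamental class, $\wt{ev}_\infty$ is induced by $\iota_\lambda$, and
\[ev_0^*\alpha=\sh_\lambda\alpha,\qquad\frac1{e_\TT(N^\vir)}=\frac{C_{g,\lambda}(V)}{C_{g,\lambda}(\fg)}.\]
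\end{proposition}
\begin{proof}
We first classify the points. After enlarging $n$, a fixed quasimap is $\TT$-equivariant. Isomorphisms between fixed quasimaps are equivariant, because the automorphism groups are finite. Since $Y\to A$ is proper, a quasimap on $\varphi^{-1}(\Aff^1)$ that is constant over $A$ has a unique representable extension with no base point at $\infty$. So we must classify $G$-bundles $\cP$ on the $y$-line, with a generically semistable section, that are equivariant for $D=\bm\mu_r\times\TT$.

Choose a point of $\cP$ over $y=0$. It defines a homomorphism $D\to G$, which we may take to be $(g,n\lambda)$ for a rational cocharacter $\lambda$ of $G^g$. Twist the action of $D$ on $\cP$ by this homomorphism, so that the point is fixed. Since $\cP\to\Aff^1$ is smooth and affine and $D$ is linearly reductive, the point extends to an equivariant formal section $\mathcal O(\cP)\to\CC[[y]]$. This map sends weight vectors to monomials, so it takes values in $\CC[y]$. Hence $\cP$ is trivial, with $D$ acting through $(g,n\lambda)$.

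The stabilizer of $y=1$ in $D$ is generated by $(e^{2\pi i/r},e^{-2\pi i/n})$, which maps to $h$. The equivariant sections are therefore
\[u=x^\lambda v,\qquad v\in V^{h,\lambda\ge0}.\]
In the same way, the equivariant automorphisms of $\cP$ are $x^\lambda px^{-\lambda}$ with $p\in G^{h,\lambda\ge0}$. These formulas make sense in families. They define a morphism from $\coprod F_{g,\lambda}$ to the fixed locus that is an equivalence on $\CC$-points. Away from $0$, the gauge transformation $x^{-\lambda}$ makes $u$ constant with monodromy $h$, which identifies $\wt{ev}_\infty$. At $y=0$ the section has value $v_0$, and $(p,s)$ acts by $p_0s^{n\lambda}$. This identifies $ev_0^*$.

Next we compute the cohomology of $\cP\times_GE$ on $\cC$. For $\epsilon\in E_{a,b}$ and $m\in b+\ZZ$, the section $x^m\epsilon$ has weight $(a-m)z$. It is regular at $0$ when $m\ge0$, and at $\infty$ when $m\le a$. So $H^0$ is spanned by the terms with $0\le m\le a$, and $H^1$ by those with $a<m<0$. The fixed part of $H^0$ is $E^{h,\lambda\ge0}$, and $H^1$ has no fixed part. The moving part of $H^0-H^1$ has Euler class $C_{g,\lambda}(E)^{-1}$.

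The parametrized curve has no deformations or automorphisms, and the tangent complex of $[V/G]$ is $[\fg\to V]$. Taking $E=V$ and $E=\fg$ gives the formula for $N^\vir$. It also shows that the fixed locus is unobstructed, of the same dimension as $F_{g,\lambda}$. By Zariski's main theorem, an injective representable morphism between smooth stacks of equal dimension, which preserves stabilizers, is an open immersion. Our morphism is therefore an isomorphism.
\end{proof}

\section{Generating functions and their relations}\label{s:gen}
We now prove the theorems of the introduction.

\subsection{All $I$-functions}
For $\alpha\in H_K(\fY_g)$, define $\II(\alpha)$ by \eqref{e:I}. The sum converges by Lemma~\ref{l:finite}, applied to a maximal torus of $G^g$. The same lemma shows that
\begin{equation}\label{e:lead}
\II(\alpha)=\kappa(\alpha)+\text{terms of positive order}.
\end{equation}
By linearity and continuity, $\II$ extends to $\cM_K[z,z^{-1}]\{q,t\}$. Using Proposition~\ref{p:kirwan}, fix a right inverse $\sigma$ of $\kappa$ that preserves sectors.

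\begin{theorem}\label{t:main}
We have $\II\big(\cM_K[z]\{q,t\}\big)=S\big(\cH_K[z]\{q,t\}\big)$. More precisely, every $I$-function equals $\II(\sigma\gamma)$ for a unique $\gamma\in\cH_K[z]\{q,t\}$. The same statements hold with power series throughout.
\end{theorem}
\begin{proof}
For $\alpha\in H_K(\fY_g)$ put
\[P(\alpha)=\sum_{k,d}\frac{q^d}{k!}\,\wt{ev}_{\infty*}\Big(ev_0^*\alpha\cup\prod_{j=1}^k\hat{ev}_j^*\bt\cap[\cG_{k,d}]^\vir\Big).\]
The maps $ev_0$ and $ev_\infty$ are morphisms over $A$, and $ev_\infty$ is proper by Proposition~\ref{p:proper}. So each term is defined in equivariant cohomology with supports in $K$, before localization. Hence $P(\alpha)\in\cH_K[z]\{q,t\}$.

The virtual localization formula \cite{GP,AKLPR} is an identity in the equivariant Chow group of $\cG_{k,d}$, so we may cap it with $ev_0^*\alpha$. A fixed point consists of a point of some $F_{g,\lambda}$, a set of $k_1$ light points at $0$, and possibly a chain in $Q_{k_2,d_2}$ attached at $\infty$.

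A light point at $0$ has normal weight $z$ and insertion $\sh_\lambda\bt$. Summing over $k_1$ gives the factor $\sh_\lambda e^{\bt/z}$. By Proposition~\ref{p:fixed}, the loci without a chain contribute $\II(\alpha)$.

A locus with a chain is $F_{g,\lambda}\times_{\bar IY}Q_{k_2,d_2}$, formed using $\wt{ev}_\infty$ and $ev_2$. By the normalization sequence, as in \cite[Section 4]{CCK}, its virtual class is $\delta^!([F_{g,\lambda}]\times[Q_{k_2,d_2}]^\vir)$. Its virtual normal bundle has one more summand, which smooths the first node and has Euler class $(-z-\psi_2)/\bbr$. By Lemma~\ref{l:comp}, these loci contribute $(L-1)\II(\alpha)$.

Thus $P=L\circ\II$, and Proposition~\ref{p:unitary} gives
\begin{equation}\label{e:SP}
\II=S\circ P.
\end{equation}
So every $\II(\alpha)$ is an $I$-function. By \eqref{e:lead}, $P\sigma$ is a square matrix of power series, polynomial in $z$ in each term, that equals the identity up to positive order. Its inverse is a matrix of the same kind. Hence $S(\gamma')=\II(\sigma\gamma)$ exactly when $\gamma=(P\sigma)^{-1}\gamma'$.
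\end{proof}

\begin{corollary}\label{c:S}
Let $\Delta=\II\sigma-1$. Define $L_0=1$ and $L_{j+1}=-[L_j\Delta]_-$. Then $S^{-1}=\sum_{j\ge0}L_j$. Together with Proposition~\ref{p:unitary}, this determines $\brr{\psi_1^{k_1}\psi_2^{k_2}}$ on all of $\cH_K$, for all $k_1,k_2$.
\end{corollary}
\begin{proof}
By \eqref{e:SP}, $L(1+\Delta)=P\sigma$ has no negative powers of $z$. Also $L-1$ has only negative powers. Hence $L=1-[L\Delta]_-$. Since $\Delta$ has positive order, this equation is solved by iteration.
\end{proof}

\subsection{The relations}\label{ss:rel}
\begin{definition}
A rational cocharacter $\mu$ of $G^g$ is \emph{$g$-small} if the following holds. On each joint eigenspace in $V\oplus\End V$ where $g$ acts by $e^{2\pi ib}$ and $\mu$ has weight $c\ne0$, we have $b-sc\notin\ZZ$ for all real $s$ with $0<s\le1$.
\end{definition}

Every $\mu$ has a positive multiple that is $g$-small. If $\mu$ is $g$-small and $g'=ge^{-2\pi i\mu}$, then $V^{g'}=V^{g,\mu}$ and $G^{g'}=G^{g,\mu}$. So $\Ind_\mu$ maps the sector $g'$ of $\cM_K$ to the sector $g$, and $\sh_\mu$ is an automorphism of $H_K(\fY_{g'})[z]$. For $\beta\in H_K(\fY_{g'})$ consider
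\begin{equation}\label{e:rel}
\Ind_\mu\beta\;-\;q^{d_\mu}\,e^{(\sh_\mu\bt-\bt)/z}\,\sh_\mu\beta\ \in\ \cM_K[z]\{q,t\}.
\end{equation}
The first term lies in the sector $g$ and the second in the sector $g'$. There are no negative powers of $z$, since $z$ divides $\sh_\mu\bt-\bt$. Let $\cR$ be the closure of the $\CC[z]\{q,t\}$-span of all the elements \eqref{e:rel}.

\begin{proposition}\label{p:rel}
The operator $\II$ vanishes on $\cR$.
\end{proposition}
\begin{proof}
By the projection formula, $e^{\bt/z}\Ind_\mu\beta=\Ind_\mu(e^{\bt/z}\beta)$. So we may take $\bt=0$, and we must show that $\II(\Ind_\mu\beta)=q^{d_\mu}\II(\sh_\mu\beta)$.

Put $B=G^{g,\mu\le0}$. The map $\Ind_\mu$ is pushforward along $G^g\times_BV^{g,\mu\le0}\to V^g$. For each $\lambda$ we compute $\sh_\lambda\Ind_\mu\beta$ by localization for the action of $\lambda$ on this map, equivariantly for $G^{g,\lambda}$. There is one term for each $G^{g,\lambda}$-orbit of fixed points in $G^g/B$.

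Pairs consisting of a conjugacy class of $\lambda$ and such an orbit correspond to conjugacy classes of rational cocharacters of $B$. These in turn correspond to conjugacy classes of rational cocharacters of its Levi factor $G^{g'}$. So the terms of $\II(\Ind_\mu\beta)$ are indexed by the cocharacters $\lambda$ of $G^{g'}$, up to conjugacy. We match the term of $\lambda$ with the term of $\lambda'=\lambda-\mu$ in $q^{d_\mu}\II(\sh_\mu\beta)$. They have the same power of $q$ and the same sector $h=ge^{-2\pi i\lambda}=g'e^{-2\pi i\lambda'}$.

For a representation $E$, let $\epsilon(E)$ be the product of the factors $\rho+\langle\rho,\lambda\rangle z$, over the Chern roots $\rho$ of $E^{g,\mu>0}$ with $\langle\rho,\lambda\rangle\ne0$. By the localization and self-intersection formulas, the term of $\lambda$ in $\sh_\lambda\Ind_\mu\beta$ is the pushforward of
\begin{equation}\label{e:mackey}
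\frac{\epsilon(V)}{\epsilon(\fg)}\,\sh_\lambda\beta
\qquad\text{along}\qquad
[V^{g,\lambda,\mu\le0}/G^{g,\lambda,\mu\le0}]\to[V^{g,\lambda}/G^{g,\lambda}].
\end{equation}
Here inverses are expanded in $z^{-1}$.

Consider a joint eigenspace in $V\oplus\End V$ on which $\lambda$ and $\mu$ have weights $a$ and $c$, and $g$ acts by $e^{2\pi ib}$. Since $\mu$ is $g$-small, for every $m\in b+\ZZ$ we have
\begin{equation}\label{e:sign}
m-c\ge0\iff m>0,\ \text{ or }\ m=0\text{ and }c\le0.
\end{equation}
On the eigenspaces fixed by $h$ we may take $m=a$. This gives
\[V^{h,\lambda'\ge0}=\{v\in V^{h,\lambda\ge0}:v_0\in V^{\mu\le0}\},\qquad G^{h,\lambda'\ge0}=\{p\in G^{h,\lambda\ge0}:p_0\in B\}.\]
So the base change of the morphism in \eqref{e:mackey} to $F_{g,\lambda}$ is $F_{g',\lambda'}\to F_{g,\lambda}$. Its composite with $\iota_\lambda$ is $\iota_{\lambda'}$.

Passing from $(g,\lambda)$ to $(g',\lambda')$ in \eqref{e:C} subtracts $c$ from each of $a$, $b$ and $m$. It does not change $a-m$. By \eqref{e:sign}, the only factors affected are those with $m=0$, $c>0$ and $a\neq0$. Such a factor leaves the denominator if $a>0$, and enters the numerator if $a<0$. Hence $C_{g',\lambda'}(E)=C_{g,\lambda}(E)\,\epsilon(E)$ for $E=V$ and for $E=\fg\subset\End V$. Finally $\sh_\lambda\beta=\sh_{\lambda'}\sh_\mu\beta$. By smooth base change and the projection formula, the two terms are equal.
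\end{proof}

\begin{theorem}\label{t:ker}
The kernel of $\II$ on $\cM_K[z]\{q,t\}$ is $\cR$.
\end{theorem}
\begin{proof}
Let $e$ be the degree of the closure of $G$ in $\End V$. Let $N$ be a common multiple of $e!$ and of the orders of the stabilizers in $V^{ss}$. Let $\cM'\subset\cM_K$ be the sum of the sectors with $g^N=1$. It contains the image of $\sigma$. All congruences below are modulo $\cR$.

\emph{Step 1.} We show that a class in any sector $g'$ is congruent to $q^d\alpha$, where $\alpha\in H_K(\fY_{g_1})[z][[t]]$ and
\[g_1^N=1,\qquad d(\theta)\ge0,\qquad e^{2\pi id(\theta)}=\theta(g')/\theta(g_1).\]
Let $D\subset G$ consist of the elements that act by a scalar on each eigenspace of $g'$ in $V$, and trivially on $V^{g'}$. This is a diagonalizable group containing $g'$. It fixes every vector of $V\oplus\End V$ that is fixed by $g'$. It is also the intersection of $G$ with an affine subspace of $\End V$. If $D$ is finite, B\'ezout's theorem gives $|D|\le e$. Then $g'^N=1$ and there is nothing to prove.

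Otherwise $D$ has a nontrivial cocharacter $\nu$, and we may assume that $\langle\theta,\nu\rangle\le0$. Let $s>0$ be the least number such that $g=g'e^{2\pi is\nu}$ fixes a vector of $V\oplus\End V$ that is not fixed by $g'$. It exists and is rational, because $\nu$ acts nontrivially on $V$. Then $\mu=s\nu$ is $g$-small, and $g'=ge^{-2\pi i\mu}$. The operator applied to $\beta$ in the second term of \eqref{e:rel} is invertible. So every class in the sector $g'$ is congruent to $q^{-d_\mu}$ times a series in $z$ and $t$ in the sector $g$. The fixed space in $V\oplus\End V$ has grown, so repeating this step ends in $\cM'$.

\emph{Step 2.} We show that a class in $\cM'\cap\ker\kappa$ is congruent to a series in $\cM'[z]\{q,t\}$ of order at least $1/N$. By Proposition~\ref{p:kirwan}, we may take the class to be $\Ind_\mu\beta$ in a sector $g$, with $g^N=1$ and $\langle\theta,\mu\rangle>0$. Rescale $\mu$ so that it is $g$-small. Apply \eqref{e:rel} and then Step 1. The resulting power $q^d$ satisfies $d(\theta)>0$ and $e^{2\pi id(\theta)}=\theta(g)/\theta(g_1)$. The right side is an $N$th root of unity, so $d(\theta)\ge1/N$.

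\emph{Step 3.} Let $\alpha\in\cM_K[z]\{q,t\}$. By Step 1 we may assume that its coefficients lie in $\cM'$. Write $\alpha=\sigma\kappa\alpha+(\alpha-\sigma\kappa\alpha)$, apply Step 2 to the second term, and repeat. The order of the remainder rises by at least $1/N$ each time. Since $\cR$ is closed, $\alpha\equiv\sigma\gamma$ for some $\gamma\in\cH_K[z]\{q,t\}$. If $\II(\alpha)=0$, then $\II(\sigma\gamma)=0$ by Proposition~\ref{p:rel}. Theorem~\ref{t:main} gives $\gamma=0$, so $\alpha\in\cR$.
\end{proof}

Taking $K=K_w$ in Theorems~\ref{t:main} and~\ref{t:ker} proves Theorem~\ref{t:intro}.

\subsection{Linear subspaces and the toric case}
Now let $K=K_w$. Let $U\subset V^g$ be a $G^g$-stable subspace on which $w$ vanishes. Its Thom class defines an element $[U]$ in the sector $g$ of $\cM(Y,w)$. Let $F^U_{g,\lambda}\subset F_{g,\lambda}$ be the smooth substack where $v_0\in U$. Since $w(v)=w(v_0)$, it lies in $w^{-1}(0)$ and has a class in $H_K(F_{g,\lambda})$.

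\begin{corollary}\label{c:U}
For every GLSM and every such $U$, the series
\[\II([U])=\sum_\lambda q^{d_\lambda}\,\iota_{\lambda*}\Bigg(e^{\sh_\lambda\bt/z}\,\frac{C_{g,\lambda}(V)}{C_{g,\lambda}(\fg)}\prod_{\langle\rho,\lambda\rangle\ne0}\big(\rho+\langle\rho,\lambda\rangle z\big)\cdot[F^U_{g,\lambda}]\Bigg)\]
is a GLSM $I$-function. Here $\rho$ runs over the Chern roots of $V^g/U$. In particular this applies to $g=1$ and $U=V_0$.
\end{corollary}
\begin{proof}
The class $[U]$ is the Euler class of $V^g/U$, localized by the tautological section. On $V^{g,\lambda}$ this section takes values in $(V^g/U)^\lambda$, and it is transverse to zero there. The other weight spaces contribute their equivariant Euler classes. This computes $\sh_\lambda[U]$, and Theorem~\ref{t:main} applies. The potential vanishes on $V_0$ because it has positive degree.
\end{proof}

Suppose that $G$ is a torus, and that the coordinate $x_j$ has weight $\rho_j$ and degree $c_j$. Rational cocharacters are then the same as degrees $d$. Write $a_j=\langle d,\rho_j\rangle$. With $m$ running over integers, we obtain
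\begin{equation}\label{e:toric}
\II([V_0])=\sum_dq^d\,e^{\sh_d\bt/z}\prod_{j:\,c_ja_j\ne0}(\rho_j+a_jz)\ \prod_j\frac{\prod_{a_j<m<0}(\rho_j+(a_j-m)z)}{\prod_{0\le m<a_j}(\rho_j+(a_j-m)z)}\ [Z_d].
\end{equation}
The substack $Z_d$ of the sector $Y_{e^{-2\pi id}}$ is cut out by those $x_j$ for which either $a_j$ is a negative integer, or $a_j=0$ and $c_j\ne0$. The map $\phi^w$ replaces $[Z_d]$ by the product of the corresponding $\rho_j$. The result is the series to which $\sigma^w$ is applied in \cite[Theorem 1.4]{Sho}. No condition on $\CC[V]^\Gamma$ is needed in \eqref{e:toric}, because $Z_d$ does not have to be proper.

\section{Comparisons and examples}\label{s:ex}
We compare Definition~\ref{d:S} with two earlier theories, and then illustrate the two halves of Theorem~\ref{t:intro}.

\subsection{Compact type}
Let $\cH_{ct}(Y,w)\subset\cH(Y,w)$ be the compact type subspace of \cite{Sho}. Let $H^*_{CR,ct}(Y)$ be the image of compactly supported cohomology in $H^*_{CR}(Y)$. In \cite{Sho} the light insertion $\bt$ is written $\tau(\bt)$.

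\begin{proposition}\label{p:ct}
\leavevmode
\begin{enumerate}
\item For $\gamma_1,\gamma_2\in\cH_{ct}(Y,w)$, the compact type pairing of $\phi^w\gamma_1$ with $\phi^w\brr{\psi_1^{k_1}\psi_2^{k_2}}(\gamma_2)$ is the generating function of the GLSM invariants of \cite[Definition 5.5]{Sho}.
\item Suppose that \cite[Assumption 6.4]{Sho} holds, so that $\phi^w\colon\cH_{ct}(Y,w)\to H^*_{CR,ct}(Y)$ has a splitting $\sigma^w$. Then the $I$-functions of \cite[Definition 6.11]{Sho} with parameter $\tau(\bt)$, taken over our ring of series, are exactly the series $\sigma^w\II_A(\alpha)$ with $\alpha\in\cM_{\{0\}}[z]\{q,t\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The operators $\brr{f}$ commute with $\phi^w$. So the pairing in (1) is the generating function of the quasimap invariants of $Y$ with insertions $\phi^w\gamma_1$ and $\phi^w\gamma_2$. These are the GLSM invariants by \cite[Theorem 5.8]{Sho}.

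It follows that the operator of \cite[Definition 6.6]{Sho} is $\sigma^wS_A\phi^w$. Its $I$-functions are the series $\sigma^wS_A(\gamma)$, where $\gamma$ has coefficients in $H^*_{CR,ct}(Y)[z]$. Scalar multiplication on $V$ contracts $A$ to the point $0$, and $IY\to A$ is proper. Hence $\cH_{\{0\}}$ is the compactly supported cohomology of $IY$. Now apply Theorem~\ref{t:main} with $K=\{0\}$, and map the result to $K=A$.
\end{proof}

For $g=1$ and $K=A$, the series $\II_A(1)$ is the big $I$-function $\II^Y$, and $\II_A(\rho)=z\partial_\rho\II^Y$. These are the series in \cite[Theorem 1.3]{Sho}. By (2), for any group, the hypothesis of that theorem holds when $\rho$ is supported on the null cone of $V$. Classes supported on the null cones of the spaces $V^g$ give all the remaining $I$-functions of compact type.

\subsection{Geometric phases}
Let $V=V'\oplus E^\vee$ and $w=\langle p,f(x)\rangle$, where $f\colon V'\to E$ is equivariant. Assume that $V^{ss}=V'^{ss}\times E^\vee$, that $f^{-1}(0)$ is a complete intersection of codimension $\dim E$, and that $f$ is transverse to zero on $V'^{ss}$. Then $Y$ is a vector bundle over $X=[V'^{ss}/G]$. The critical locus of $w$ is the zero locus $Z\subset X$ of $f$.

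Define $\Phi\colon H^*(IZ)\to\cH(Y,w)$ by pulling back to $IY|_{IZ}\subset w^{-1}(0)$ and pushing forward. Over $IX\setminus IZ$, the set $\{\re w\le M\}$ is a bundle of closed half-spaces, so its Borel--Moore homology vanishes. Hence $\Phi$ is an isomorphism. This is the usual dimensional reduction; see \cite[Appendix]{Dav}. For ambient classes, the next statement is due to Heath--Shoemaker \cite{HS}.

\begin{proposition}\label{p:geom}
The map $\Phi$ identifies the operators $\brr{\psi_1^{k_1}\psi_2^{k_2}}$ of $(Y,w)$ with the corresponding quasimap operators of $Z$, up to sign. On the component of degree $d$ from the sector $g$ to the sector $h$, the sign is $(-1)^\chi$, where
\[\chi=d(\det E)+\age_g(E^\vee)-\age_h(E^\vee).\]
\end{proposition}
\begin{proof}
Let $Q_X,Q_Y,Q_Z$ be the relevant components of the three moduli stacks. Let $\pi$ be the universal curve over $Q_X$, with marked gerbes $\Sigma_1,\Sigma_2$. Let $\cE$ be the bundle associated with $E$, and put $E_j=\pi_*(\cE|_{\Sigma_j})$.

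A point of $Q_Y$ is a point of $Q_X$ together with a section of $\cE^\vee$. Since $ev_1$ is proper on $Q_Y$, we have $H^0(\cE^\vee(-\Sigma_1))=0$ on every fiber. Also $\omega_\pi\cong\mathcal O(-\Sigma_1-\Sigma_2)$. By Serre duality, $R^1\pi_*\cE(-\Sigma_2)=0$. Thus $B=\pi_*\cE(-\Sigma_2)$ is a vector bundle, and its rank is $\chi$ by Riemann--Roch. Let $\mathrm{res}\colon B\to E_1$ be restriction. Then $\pi_*\cE$ is an extension of $E_2$ by $B$, and
\[R\pi_*\cE^\vee\cong[E_1^\vee\xrightarrow{\ \mathrm{res}^\vee\ }B^\vee].\]

Let $Q'\subset Q_X$ be the zero locus of the section $f(u)|_{\Sigma_2}$ of $E_2$. Let $T$ be the total space of $E_1^\vee$ over $Q'$. Let $[T]$ be obtained from $[Q_X]^\vir$ by the localized Euler class of that section, followed by flat pullback. There is a proper map $ev_1\colon T\to\bar IY$, and $ev_2$ maps $T$ to $\bar IZ$. On $T$ we have sections $s=f(u)$ of $B$ and $s'=\mathrm{res}^\vee(p)$ of $B^\vee$. They satisfy
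\[\langle s',s\rangle=w\circ ev_1.\]
So both have localized Euler classes in $H^*(T,\{\re w\circ ev_1>M\})$.

Let $\gamma\in H^*(IZ)$. We use functoriality of virtual classes \cite{KKP,Man}. The operator for $(Y,w)$ applied to $\Phi\gamma$ is computed by pushing forward $ev_2^*\gamma\cup e(B^\vee,s')\cap[T]$. The operator for $Z$ applied to $\gamma$, followed by $\Phi$, is computed by pushing forward $ev_2^*\gamma\cup e(B,s)\cap[T]$. The other insertions come from $Q_X$ and are the same on both sides.

Choose a Hermitian metric on $B$, and let $\bar s$ be the section of $B^\vee$ corresponding to $s$. Where $\re w\circ ev_1>M$, every convex combination of $s'$ and $\bar s$ pairs with $s$ to a number with positive real part. So these combinations do not vanish there, and
\[e(B^\vee,s')=e(B^\vee,\bar s)=(-1)^\chi e(B,s).\qedhere\]
\end{proof}

\subsection{A broad $I$-function}
Let $G=(\CC^*)^2$ have basic characters $\eta,\xi$. Let it act on coordinates $x_1,x_2,x_3,y_1,y_2,y_0,p$ with weights
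\[\eta,\ \eta,\ \eta,\ \xi,\ \xi,\ \xi-3\eta,\ -3\xi.\]
Take $\theta=\xi+\eta$ and $w=pf$, where $f(x,y)$ is general of weight $3\xi$. Then $Z$ is the Calabi--Yau resolution of a hypersurface of degree $9$ in $\PP(1,1,1,3,3)$.

Modulo $y_0$, the polynomial $f$ is a product $l_1l_2l_3$ of linear forms in $y_1,y_2$. The subspaces $U_j=\{y_0=l_j=0\}$ lie in $w^{-1}(0)$, and they cut out three disjoint planes $D_j\subset Z$. Put $\alpha=[U_1]-[U_2]$. The class $\gamma=\kappa\alpha=\Phi(D_1-D_2)$ is broad. It satisfies $\xi\gamma=0$, $\eta\gamma\neq0$ and $\eta^2\gamma=0$.

In Corollary~\ref{c:U}, the terms with $\langle\xi,\lambda\rangle\ne0$ are the same for $U_1$ and $U_2$, so they cancel. In the other terms $n=\langle\eta,\lambda\rangle$ is a nonnegative integer. At $\bt=0$ we find
\[\II(\alpha)=\sum_{n\ge0}q^n\frac{\prod_{j=1}^{3n}(-3\eta-jz)}{\prod_{j=1}^n(\eta+jz)^3}\,\gamma=\Big(f_0+f_1\frac\eta z\Big)\gamma,\]
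where $f_0=1-6q+\cdots$ and $f_1=-15q+\cdots$. The series $S^{-1}\II(\alpha)$ has no negative powers of $z$, so it equals $f_0\gamma$. Therefore
\[S\gamma=\gamma+\frac{f_1}{f_0}\,\frac{\eta\gamma}z.\]
These invariants are nonzero, and they cannot be seen after applying $\phi^w$.

\subsection{Grassmannians}
Take $G=GL_k$, $V=\Hom(\CC^n,\CC^k)$ with $k<n$, $\theta=\det$, $K=A$, and $\bt=0$. Let $\rho_1,\dots,\rho_k$ be the Chern roots of $\CC^k$. The cocharacters $(\frac12,0,\dots,0)$ and $(-\frac12,0,\dots,0)$ are both $1$-small, and they lead to the same sector $g'$. Eliminating that sector from \eqref{e:rel} shows that $\II$ vanishes on
\[\sum_{j=1}^k\frac{\rho_j^{\,n+l}-(-1)^{k-1}q\,(\rho_j+z)^l}{\prod_{j'\ne j}(\rho_j-\rho_{j'})},\qquad l\ge0.\]
For $l=0,\dots,k-1$ these are $h_{n-k+1},\dots,h_{n-1}$ and $h_n+(-1)^kq$, where $h_j$ is the complete symmetric polynomial. They are the familiar relations in the quantum cohomology of the Grassmannian.

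\end{document}
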